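\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator*{\stat}{stat}
\begin{document}

\title{Spatially covariant gravity with no extra mode in any foliation:\\ the degeneracy conditions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spatially covariant theory of gravity with three degrees of freedom in the unitary gauge generally needs more initial data in other foliations. Hu and Gao cancelled the responsible terms in Lagrangians with $d=2$ and $d=3$ derivatives and recovered the Horndeski theory. We solve the problem for analytic Lagrangians that depend arbitrarily on the extrinsic curvature, and on the lapse, the spatial curvature and any finite number of their spatial derivatives. We work near a regular cosmological configuration, include minimally coupled scalar matter, and require stability at short wavelengths. The theories without extra modes are then the Horndeski Lagrangians built with a second, auxiliary lapse, which is tied to the physical lapse by one free function of three variables. This class contains theories nonlinear in the curvature, with polynomial examples from $d=4$ on, which lie outside the quadratic and cubic degenerate higher-order theories. Spatial derivatives of the lapse and of the curvature give nothing further at any order.
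\end{abstract}

\maketitle

\section{Introduction}

Higher derivatives enlarge the space of scalar-tensor theories, but they usually bring unwanted degrees of freedom (DOF's). The Horndeski theory \cite{Horndeski} avoids these by having second order field equations. The theories beyond Horndeski \cite{GLPV} and the degenerate higher-order scalar-tensor (DHOST) theories \cite{LN,cubic} avoid them through a degenerate kinetic matrix. All these Lagrangians are linear in the curvature.

A much larger space is provided by the spatially covariant gravity (SCG) \cite{Gao}, which is a scalar-tensor theory written in the unitary gauge $t=\phi$. It generically has three DOF's in that gauge, whatever its dependence on the spatial curvature and on spatial derivatives. In a tilted foliation, however, spatial derivatives turn into time derivatives, and an additional ``shadowy'' mode appears \cite{shadowy}. One would like to know which SCG theories are free of it.

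Hu and Gao \cite{HuGao} approached this question by decomposing the SCG monomials with respect to an arbitrary foliation and cancelling the higher time derivatives. For $d=2$ and $d=3$, where $d$ is the number of derivatives in a monomial, they obtained the Horndeski Lagrangians. They proposed this route as a way to find more general theories. Two obstacles stand in the way. The calculation must be repeated for each $d$, and the cancellation is only a sufficient condition for the absence of extra modes.

Several families with third or higher derivatives of the scalar field have since been constructed \cite{GDH,MK,GPN}. Those of \cite{GDH} are field redefinitions of the Horndeski theory, and those of \cite{MK} are made degenerate in the unitary gauge. Matter can spoil such a degeneracy \cite{DGS,Naruko}. The result closest to ours is that of Ikeda, Takahashi and Kobayashi \cite{ITK}. They showed that, within the family of \cite{GDH}, a minimally coupled scalar brings an extra mode in a generic gauge unless the redefinition is an ordinary disformal transformation. That analysis takes the Horndeski action as its starting point.

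In this work no relation to the Horndeski theory is assumed, and there is no bound on $d$. We count the initial data in an arbitrary foliation and solve the resulting conditions, under the regularity and stability assumptions stated in Sec.~\ref{sec:count}. The solution contains one free function more than the Horndeski theory, and this function makes the Lagrangian nonlinear in the curvature.

The counting uses the Dieudonn\'e determinant of a matrix of differential operators \cite{Dieudonne,SK}, whose relation to the Cauchy problem is classical \cite{Miyake}. A covariant algebraic count for equations with constant coefficients is given in \cite{LP}. Nonlinear functions of the Hamiltonian constraint have been used before to build theories with two DOF's \cite{LM,MN}, and auxiliary scalars have been introduced in the SCG in \cite{GYY}.

The plan of the paper is the following. Sec.~\ref{sec:count} sets up the counting. In Sec.~\ref{sec:two} we state the classification, prove its sufficiency part and give examples. The necessity is proved in Secs.~\ref{sec:lapse}--\ref{sec:solve}, where we remove the derivatives of the lapse, derive the degeneracy conditions and solve them. Sec.~\ref{sec:con} concludes.

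\section{Degrees of freedom in an arbitrary foliation}\label{sec:count}

\subsection{The Lagrangian}

We consider the action
\begin{equation}
S=\int\dd t\,\dd^3x\sqrt h\,\Lg\left(t,h_{ij},E_{ij};N,\D_iN,\D_i\D_jN,\dots;J\right),\qquad
E_{ij}\equiv NK_{ij}=\tfrac12\left(\dot h_{ij}-\pounds_{\vec N}h_{ij}\right).\label{S}
\end{equation}
Here $J$ stands for the spatial Einstein tensor $G_{ij}$ and its covariant derivatives, so that the spatial Ricci scalar is $R=-2\tr G$. The number of derivatives is arbitrary but finite, $\varepsilon_{ijk}$ is allowed, and a factor $N$ has been absorbed in $\Lg$. The extrinsic curvature appears undifferentiated, as it does in the Lagrangians analysed in \cite{HuGao}. We define
\begin{equation}
P^{ij}=\frac{\partial\Lg}{\partial E_{ij}},\qquad
\A^{ij,lm}=\frac{\partial^2\Lg}{\partial E_{ij}\partial E_{lm}},\qquad
\rho=\frac1{\sqrt h}\frac{\delta S}{\delta N},\qquad
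\mathcal M^i=\D_jP^{ij}.
\end{equation}
As matter we take four minimally coupled free massless scalars $\chi^A$, $A=0,\dots,3$, with normal derivatives $\Pi_A$. The constraints are
\begin{equation}
\rho=\frac12\sum_A\left(\Pi_A^2+\D_i\chi^A\D^i\chi^A\right),\qquad
\mathcal M_i=\sum_A\Pi_A\D_i\chi^A.\label{constraints}
\end{equation}

Our analysis is local around a flat cosmological \emph{reference point}, at which $E_{ij}\propto h_{ij}$ while $J$ and the spatial derivatives of $N$ and $E_{ij}$ vanish. Values at this point carry a bar. We call it \emph{regular} if
\begin{itemize}
\item $\Lg$ is analytic near it, $\bar\A$ is invertible and $\bar\rho>0$;
\item on homogeneous isotropic configurations, $\partial\rho/\partial(\tr E)\neq0$ and $\partial\rho/\partial R\neq0$ there.
\end{itemize}
The second item says that the Friedmann equation involves both the expansion rate and the spatial curvature.

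Near such a point the constraints do not restrict the spatial dependence of $h_{ij}$, $E_{ij}$ and $N$. Indeed, take $\chi^0=0$ and $\chi^a=\lambda x^a$ ($a=1,2,3$) on a slice, with $\lambda$ small, and solve (\ref{constraints}) for $\Pi_a$ and $\Pi_0>0$. The four gradients $\partial_\mu\chi^A$ are then independent. We use backgrounds of this kind, in coordinates where the background shift vanishes.

\subsection{The number of initial data}

As is usual in a degeneracy analysis, a background means the values of the fields and their derivatives at a point, subject to the field equations. The coefficients of the linearized equations are treated as meromorphic functions of these values, so all statements refer to generic backgrounds. Differential operators with such coefficients have a skew field of fractions. An invertible matrix over it has a Dieudonn\'e determinant $\Det$, defined up to multiplicative commutators. We use the following standard properties \cite{Dieudonne,SK}.
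\begin{enumerate}
\item $\Det$ is multiplicative, and for a block triangular matrix it is the product of the determinants of the diagonal blocks. Thus fields may be eliminated by Schur complements.
\item Give $\partial_t$ the weight $z\ge1$ and $\partial_i$ the weight one. The order and the leading symbol are then well defined for $\Det$. If the entries have orders at most $r_i+r'_j$, then $\Det$ has order at most $\sum_i(r_i+r'_i)$. If the ordinary determinant of the corresponding symbols is nonzero, it is the leading symbol of $\Det$.
\item For any time function $\tau$, the degree of $\Det$ in $\partial_\tau$ is well defined and obeys the same bound.
\end{enumerate}
Unless stated otherwise, ``order'' refers to $z=1$. Euclid's algorithm in $\partial_\tau$, with fractions of tangential operators as coefficients, makes a square system triangular. The degree of $\Det$ in $\partial_\tau$ is the sum of the degrees of the diagonal entries, which is the number of initial data on the slices $\tau=\mathrm{const}$. For a generic direction $\dd\tau$ it equals the order of $\Det$.

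Let $\mathbb D$ be the linearized operator of the covariantized theory, $\mathbb G$ the generator of diffeomorphisms, and $\mathbb F$ a gauge condition with $\mathbb{FG}$ invertible. We set
\begin{equation}
\Delta=\Det\begin{pmatrix}\mathbb D&\mathbb F^\dagger\\ \mathbb F&0\end{pmatrix}
\left[\Det(\mathbb{FG})\,\Det(\mathbb{FG})^\dagger\right]^{-1}.\label{Delta}
\end{equation}
This is independent of $\mathbb F$, as one sees in a basis containing the columns of $\mathbb G$, using $\mathbb{DG}=0$ and $\mathbb D=\mathbb D^\dagger$. The gauge $\delta\phi=\delta\chi^a=0$ is algebraic and leaves no residual freedom. In it, $\Delta$ is the determinant of the remaining equations up to a factor of order zero. Hence the degree of $\Delta$ in $\partial_\tau$ is the number of physical initial data in the foliation $\tau$.

\subsection{The ghostfree conditions}

To discuss stability we use the gauge $\delta\phi=\delta h_{3i}=0$, for which $\mathbb{FG}$ contains only spatial derivatives. Let $q$ denote the remaining three components of $\delta h_{ij}$, and let $Q=(q,\delta\chi^A)$. Eliminating $\nu=\delta N$ and $n^i=\delta N^i$ from the quadratic Lagrangian gives
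\begin{equation}
L_{\rm red}=\tfrac12\dot Q\,\mathcal K\dot Q+\dot Q\,\mathcal RQ+\tfrac12Q\,\mathcal TQ
\simeq\tfrac12\dot Q\,\mathcal K\dot Q+\tfrac12\dot Q\,\mathcal GQ-\tfrac12Q\,\mathcal VQ,\label{Lred}
\end{equation}
where $\mathcal G=\mathcal R-\mathcal R^\dagger$ and $\mathcal V=\frac12(\dot{\mathcal R}+\dot{\mathcal R}^\dagger)-\mathcal T$. The entries are fractions of spatial operators. We impose two conditions on the backgrounds near the reference point.
\begin{itemize}
\item[(i)] \emph{No extra mode.} The number of initial data is $2(3+4)=14$, both in the unitary foliation and in a generic one.
\item[(ii)] \emph{Stability at short wavelengths.} The reduction (\ref{Lred}) exists, $\mathcal K$ has order zero with a positive definite symbol, and the leading symbol of $\mathcal V$ is positive semidefinite.
\end{itemize}
Condition (ii) asks for finite positive kinetic coefficients and a non-negative gradient energy. It puts no bound on the order of the gradient terms.

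\section{The Horndeski theory with two lapse functions}\label{sec:two}

\subsection{The classification}

In the unitary gauge, the Horndeski Lagrangians for a metric with lapse $s$ are exactly \cite{GLPV}
\begin{equation}
\Lg_{\rm H}=a_0+a_1\tr E+\frac{a_2}{2}\left[(\tr E)^2-E_{ij}E^{ij}\right]+a_3\det(E^i{}_j)+b_2R+b_3G^{ij}E_{ij},\label{LH}
\end{equation}
where the coefficients are functions of $(t,s)$ that satisfy
\begin{equation}
a_2=-\frac2s\,\partial_sb_2,\qquad a_3=\frac1s\,\partial_sb_3.\label{Hrel}
\end{equation}
For $s=N$ these are the conditions found in \cite{HuGao}. We instead keep $s$ as an auxiliary field and define
\begin{equation}
\Lg_F=\stat_{s,\sigma}\left[\Lg_{\rm H}(t,s,E,G)-\sigma s+F(t,N,\sigma)\right].\label{LF}
\end{equation}
Here $F$ is a free function, and $\stat$ is the value at a nondegenerate stationary point, $\sigma=\partial_s\Lg_{\rm H}$ and $s=F_{,\sigma}$. Matter still couples to the metric with lapse $N$.

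\begin{theorem}
\emph{(Necessity.)} If the theory (\ref{S}) satisfies (i) and (ii) near a regular reference point, then near that point it has the same field equations as a theory of the form (\ref{LF}).

\emph{(Sufficiency.)} Couple a theory (\ref{LF}) minimally to $n$ scalar fields whose Lagrangian contains at most first derivatives. If the gauge-fixed operator is invertible, the number of initial data is at most $2(3+n)$ in every foliation.
\end{theorem}

The generic count is never smaller than the unitary one, as Eq.~(\ref{degree}) below shows. Thus a regular theory (\ref{LF}) satisfies (i) whenever it has three gravitational DOF's in the unitary gauge.

\subsection{Proof of the sufficiency}

The argument applies to $\Lg_{\rm H}+U(t,N,s,\sigma)$ for any $U$, with or without the field $\sigma$. Restoring the auxiliary fields multiplies $\Delta$ by a factor of order zero. Moreover, $\Delta$ can be computed from the unitary gauge action, so we may covariantize that action in any way.

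We do so with the metric $\hat g_{\mu\nu}$ whose ADM variables are $(s,N^i,h_{ij})$, and treat $N$ and $\sigma$ as scalar fields. Then
\begin{equation}
s=\left(-\hat g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\right)^{-1/2},\qquad
g_{\mu\nu}=\hat g_{\mu\nu}+(s^2-N^2)\,\partial_\mu\phi\,\partial_\nu\phi,
\end{equation}
and the total action is
\begin{equation}
S_{\rm Horndeski}[\hat g,\phi]+\int\dd^4x\sqrt{-\hat g}\,\frac{U(\phi,N,s,\sigma)}{s}+S_{\rm matter}[g,\chi].\label{cov}
\end{equation}
The first term has second order field equations. The other two are algebraic in $\hat g$, $N$ and $\sigma$, and contain only first derivatives of $\phi$ and $\chi$.

Choose $\mathbb F_\alpha=\delta^{\mu\nu}(\partial_\mu\delta\hat g_{\nu\alpha}-\frac12\partial_\alpha\delta\hat g_{\mu\nu})$. The leading part of $\mathbb{FG}$ is the Euclidean Laplacian acting on four components, so $\Det(\mathbb{FG})$ has degree $8$ in every foliation. In the matrix in (\ref{Delta}), assign $r=r'=1$ to the $11+n$ fields $\hat g,\phi,\chi$, and $r=r'=0$ to $N$, $\sigma$ and the gauge conditions. The degree of $\Delta$ is then at most $2(11+n)-16=2(3+n)$. \hfill$\square$

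\subsection{Examples}

If $F_{,\sigma\sigma}\equiv0$, then $s=s(t,N)$ and (\ref{LF}) is a disformal transform of the Horndeski theory. It has the form (\ref{LH}) with coefficients depending on $(t,N)$, and (\ref{Hrel}) is replaced by the known condition $a_2b_{3,N}+2a_3b_{2,N}=0$ \cite{CHKT,cubic}.

If $F_{,\sigma\sigma}\neq0$, eliminating $\sigma$ gives $\Lg_F=\stat_s[\Lg_{\rm H}+U(t,N,s)]$, which near a regular point is nonlinear in the curvature. Its field equations contain four spatial derivatives, so this branch cannot be seen at $d\le3$. For explicit examples, let
\begin{equation}
Z=R+N^2\left(K_{ij}K^{ij}-K^2\right)\qquad\text{or}\qquad Z=NG^{ij}K_{ij}+N^3\det(K^i{}_j).
\end{equation}
In both cases $\Lg_{\rm H}=c\,e^{s^2/2}Z$, with $c$ constant, satisfies (\ref{Hrel}). A Legendre transformation in $Z$ shows that
\begin{equation}
\Lg=f(t,N,Z),\qquad f_{,Z}\neq0,\quad f_{,ZZ}\neq0,
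\end{equation}
has at most three gravitational DOF's in every foliation, for any such $f$. With the first $Z$ and $f$ quadratic, this is a polynomial with $d\le4$ that contains $R^2$.

There are also stable examples. Let $\Lg_{\rm H}$ describe Einstein gravity with a canonical scalar, and let $F=\sigma N+\epsilon\sigma^2$. Then
\begin{equation}
\Lg_F=\frac N2\left(R+K_{ij}K^{ij}-K^2+N^{-2}\right)+\frac\epsilon4\left(R+K^2-K_{ij}K^{ij}-N^{-2}\right)^2+O(\epsilon^2).
\end{equation}
Eliminating $N$ and $\sigma$ from (\ref{cov}) leaves Einstein gravity with five scalars, whose first order Lagrangian is within $O(\epsilon)$ of the canonical one. The leading part of the reduced action is that of two gravitons and five scalar waves. On an expanding background, passing to $\delta\phi=0$ is an invertible change of variables of order zero. Hence (ii) holds for small $\epsilon$.

\section{Degeneracy analysis: derivatives of the lapse}\label{sec:lapse}

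We now assume regularity, (i) and (ii). For symmetric matrices we write $e\cdot e'=\tr(ee')$ and $e(k,v)=e_{ij}k^iv^j$. For vectors we write $k\odot v=k_{(i}v_{j)}$ and $kk=k\odot k$. The longitudinal matrices form the space $L_k=\{k\odot v\}$. For $\delta h_{ij}=e_{ij}\,{\rm e}^{ik\cdot x}$, the leading part of $\delta G^{ij}$ is
\begin{equation}
g^{ij}(e)=-\tfrac12\,\varepsilon^{ilm}\varepsilon^{jnp}k_lk_ne_{mp},\qquad \tr g=-\tfrac12\left[k^2\tr e-e(k,k)\right].
\end{equation}
For $k\neq0$, the kernel of $g$ is $L_k$, and its image consists of all transverse symmetric matrices.

A covariant expression has \emph{metric order} at most $r\ge2$ if it contains no derivative of $G_{ij}$ beyond $\D^{r-2}G$. The leading symbol of its dependence on $J$ is a function of $g(e)$, so the metric order can be read off in the gauge $\delta h_{3i}=0$.

We shall often use a simple remark. A symmetric matrix is invariant under rotations by $\pi$ about its principal axes, and no nonzero vector is. Hence \emph{a vector built from scalars and $G_{ij}$ alone vanishes.}

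\subsection{Orders of the operators}

Since $\A$ is invertible, we can trade $E$ for $P$. The Hamiltonian density is $\mathcal H=P\cdot E-\Lg$, and $-\rho$ is its variational derivative with respect to $N$. Let $\mathcal N$ and $\rho_P$ be the operators obtained by linearizing $\rho[h,P,N]$ in $N$ and in $P$.

\begin{lemma}\label{lem:order}
One has $\ord\mathcal N=0$, $\ord\mathcal G\le1$ and $\ord\mathcal V\le2$. If $\ord\mathcal G\le1$ is known in advance, the assumption on the sign of $\mathcal V$ is not needed.
\end{lemma}

\begin{proof}
In the gauge $\delta\phi=\delta\chi^a=0$, the shift enters the first order action algebraically and can be eliminated. What remains is a first order evolution system for the 14 variables $(h_{ij},P^{ij},\chi^0,\Pi_0)$, together with the first constraint in (\ref{constraints}). If $\mathcal N=0$, the Schur complement of the evolution block has negative degree in $\partial_t$, and there are fewer than 14 data. Thus $\mathcal N\neq0$.

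Eliminating $\nu$ gives $\Delta=\mathcal N\Det(\partial_t-\mathcal J)$, up to a factor of order zero, with $\mathcal J$ a spatial $14\times14$ matrix. Euclid's algorithm represents the last determinant by $\sum_jc_j\partial_t^j$ with spatial $c_j$. For large $z$ its leading symbol is that of $\partial_t^{14}$, so the sum ends at $j=14$ and $\ord c_{14}=0$. Therefore
\begin{equation}
\ord\Delta=\ord\mathcal N+\max_j\,(j+\ord c_j)\ \ge14.\label{degree}
\end{equation}
By (i) equality holds, so $\ord\mathcal N=0$ and $\ord c_j\le14-j$. For every $z>1$, the leading symbol of $\Delta$ is then proportional to $\omega^{14}$, where $\partial_t\to-i\omega$.

The operator of (\ref{Lred}) is $\mathcal K\partial_t^2+(\dot{\mathcal K}+\mathcal G)\partial_t+\mathcal V+\frac12\dot{\mathcal G}$. Its determinant differs from $\Delta$ by a purely spatial factor. Suppose that $z=\max(\ord\mathcal G,\frac12\ord\mathcal V)>1$, and normalize the symbol of $\mathcal K$ to the identity. Then
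\begin{equation}
\det\left(\omega^2+\omega\Gamma-V\right)=\omega^{14},
\end{equation}
where the Hermitian matrices $\Gamma$ and $V$ are the symbols of $i\mathcal G$ at order $z$ and of $\mathcal V$ at order $2z$. The sum of the squares of the roots is $\tr\Gamma^2+2\tr V$. It vanishes, and $V\ge0$, so $\Gamma=V=0$. This contradicts the definition of $z$. If $\Gamma=0$ is known, $V$ is Hermitian and nilpotent, and again vanishes.
\end{proof}

\subsection{The kinetic terms}

By Lemma~\ref{lem:order}, $\rho[h,P,N]$ contains no derivative of $N$. The operator $\mathcal K^{-1}$, which has order zero, is the Hessian of the reduced Hamiltonian in the momenta. At $Q=0$ this quadratic form is
\begin{equation}
\delta P\cdot\A^{-1}\delta P+N\sum_A\delta\Pi_A^2+\mathcal N^{-1}\Big(\rho_P\,\delta P-\sum_A\Pi_A\delta\Pi_A\Big)^2.\label{Kinv}
\end{equation}
Here $\delta P^{3i}$ is determined by $\D_j\delta P^{ij}=\sum_A\delta\Pi_A\D^i\chi^A$. It follows that $\rho_P\delta P$ has order at most zero in the momenta conjugate to $q$ and in $\delta\Pi_A$. The vectors $\D^i\chi^A$ span the space, so $\rho_P$ is an operator of order at most zero, plus another such operator acting on $\D_j\delta P^{ij}$. Being a differential operator, it has the form
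\begin{equation}
\rho_P\,\delta P=y_i\,\D_j\delta P^{ij}+(\text{order zero}),
\end{equation}
where $y_i$ contains no derivative of $N$.

Taking the adjoint, $E=\partial\mathcal H/\partial P$ depends on the derivatives of $N$ only through a term $y\odot\D N$. Let $y'(e)$ be the derivative of $y$ with respect to $P$ in the direction $e$. The symmetry of $\partial E/\partial P$ requires $e\,y'(e')=e'y'(e)$. Taking $e=kk$ and $e'=vv$ with $k$ and $v$ independent gives $k\cdot y'(vv)=0$. Hence $y'=0$, and $y=y(t,N,J)$.

Consequently $\mathcal H=\mathcal H_0(t,N,P,J)+P\cdot(y\odot\D N)+\mathcal H_1$, with $\mathcal H_1$ independent of $P$. The variational derivative of $\mathcal H_1$ with respect to $N$ contains no derivative of $N$. Integrating it in $N$ shows that $\mathcal H_1$ can be absorbed in $\mathcal H_0$ up to a divergence. Thus
\begin{equation}
\Lg=\Lg(t,N,\hat E,J),\qquad\hat E=E-y\odot\D N.\label{Ly}
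\end{equation}

We also note that at $Q=0$, both $\nu$ and $n^i$ have order at most zero in $\dot Q$. For $\nu$ this follows from the bound on the last term of (\ref{Kinv}). Then $\delta E$ has order at most one, and $n^i$ is obtained from $\D_{(3}n_{i)}=-\delta E_{3i}$.

\subsection{The mixing with matter}

Let $\nu=\nu_0q$ and $n^i=n_0^iq$ be the solution of the constraints at $\dot Q=\delta\chi^A=0$. The perturbed momentum of $\chi^A$ is
\begin{equation}
\frac{\sqrt h}{N}\left(\delta\dot\chi^A-\Pi_A\nu-n^i\D_i\chi^A\right)+\frac{\sqrt h}2\,\Pi_A\tr\delta h.
\end{equation}
Up to order zero, $\mathcal R_{\chi q}$ is therefore proportional to $\Pi_A\nu_0+\D_i\chi^An_0^i$. The block $\mathcal R_{q\chi}$ has order at most one. This is because $\delta\chi^A$ couples to $\nu$ and $n^i$ through one spatial derivative, and these have order at most zero in $\dot q$. Since $\ord\mathcal G\le1$ and the four gradients of $\chi^A$ are independent,
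\begin{equation}
\ord\nu_0\le1,\qquad\ord n_0^i\le1.\label{response}
\end{equation}
By (\ref{Ly}), the linearized constraints contain at most two derivatives of $\nu$ and $n^i$. Substituting (\ref{response}), we find that $\rho$ and $\mathcal M^i$, as functions of $h$, $E$ and $N$, have metric order at most three.

\subsection{Removing the acceleration}

We show that $y=0$. First, for $k\neq0$ and near the reference point,
\begin{equation}
\A(k\odot v,a\odot\eta)+\A(a\odot v,k\odot\eta)=0\ \ \text{for all vectors }a,v\qquad\Longrightarrow\qquad\eta=0.\label{inj}
\end{equation}
To see this, write $\bar\A(e,e')=c_1\,e\cdot e'+c_2\tr e\tr e'$, where $c_1\neq0$. At the reference point the left side is
\begin{equation}
c_1(k\cdot a)(v\cdot\eta)+\left(\tfrac12c_1+c_2\right)\left[(k\cdot\eta)(v\cdot a)+(k\cdot v)(a\cdot\eta)\right].
\end{equation}
Taking $a=v$ orthogonal to $k$ and $\eta$ gives $(\frac12c_1+c_2)\,k\cdot\eta=0$. Taking $a=k$ and $v=\eta$ then gives $\eta=0$. The injectivity persists nearby, since the unit sphere of $k$ is compact.

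Let $\D'_j$ be the part of the covariant derivative that acts through $J$. With partial derivatives taken at fixed $\hat E$, Eq.~(\ref{Ly}) gives
\begin{align}
\mathcal M^i&=\A^{ij,lm}\left(\D_jE_{lm}-y_l\D_j\D_mN-y_{l,N}\D_jN\D_mN-\D_mN\,\D'_jy_l\right)+P^{ij}_{,N}\D_jN+\D'_jP^{ij},\label{Mx}\\
\rho&=\Lg_{,N}+y_i\mathcal M^i+P^{ij}\D'_jy_i.\label{rhox}
\end{align}
The coefficient of $\D E$ in (\ref{Mx}) shows that $\A$ has metric order at most three. The coefficient of $\D\D N$, together with (\ref{inj}), shows the same for $y$. Hence replacing $E$ by $\hat E$ preserves this bound.

Now take the term of (\ref{Mx}) that is linear in $a=\D N$, and the $\hat E$ derivative of $\rho-y_i\mathcal M^i$. These are
\begin{equation}
P^{ij}_{,N}a_j-\A^{ij,lm}a_m\D'_jy_l\qquad\text{and}\qquad P^{ij}_{,N}+\A^{ij,lm}\D'_my_l,
\end{equation}
and both have metric order at most three. So does $\A^{ij,lm}(a_m\D'_jy_l+a_j\D'_my_l)$. Its symbol at order four is the left side of (\ref{inj}), with $\eta$ the symbol of $y$ at order three. Thus $\eta=0$, and $y$ is built from $(t,N,G)$ alone. Therefore $y=0$.

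We have reduced the Lagrangian to $\Lg(t,N,E,J)$. The constraint for $\rho=\Lg_{,N}$ now contains no derivative of $\nu$ and one derivative of $n^i$. Using (\ref{response}) again, $\rho$ has metric order at most two:
\begin{equation}
\rho=\rho(t,N,E,G),\qquad\Theta\equiv\frac{\partial\rho}{\partial E},\qquad W\equiv\frac{\partial\rho}{\partial G}.\label{rho}
\end{equation}
By regularity, $\bar\Theta$ and $\bar W$ are nonzero multiples of the identity.

\section{Degeneracy analysis: derivatives of the curvature}\label{sec:curv}

The gravitational part of the quadratic Lagrangian is
\begin{equation}
\tfrac12\A(\delta E,\delta E)+\delta E\cdot\mathcal B\,\delta h+\tfrac12\,\delta h\cdot\mathcal C_0\,\delta h+\nu\left(\Theta\cdot\delta E+W\cdot\delta G\right)+\cdots,\qquad
\delta E_{ij}=\tfrac12\delta\dot h_{ij}-\D_{(i}n_{j)}.
\end{equation}
We suppress factors of $\sqrt h$. The dots are terms of the types $\nu^2$, $\nu\,\delta h$ and $P\cdot\pounds_n\delta h$. The spatial operators $\mathcal B$ and $\mathcal C_0$ may have any order. After an integration by parts in time, the purely metric terms contain them through
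\begin{equation}
\mathcal B_-=\mathcal B-\mathcal B^\dagger,\qquad\mathcal C=\mathcal C_0-\tfrac14\left(\dot{\mathcal B}+\dot{\mathcal B}^\dagger\right).
\end{equation}

\subsection{Separating the higher derivatives}

The block $\mathcal R_{qq}$ is the restriction to $q$ of $\frac12(\mathcal B-\A\,\D n_0+\Theta\nu_0)$. By Lemma~\ref{lem:order} and (\ref{response}), $\mathcal B_-$ has order at most two when both its arguments are of the type $q$.

A general perturbation is $\delta h=q+\pounds_\xi h$, where $q$ and $\xi$ have orders $0$ and $-1$ in $\delta h$. The covariance of $P$ shows that $\mathcal B\pounds_\xi h$ has order at most one in $\xi$. The pairing of $\pounds_\xi h$ with $\mathcal B\,\delta h$ has order at most three, since the metric order of $\mathcal M^i$ is at most three. Thus $\ord\mathcal B_-\le2$ on all perturbations.

Vary this bound with respect to the background $E$. Let $\tau(e,e';e'')$ be the symbol, at order three, of the linearization of $\A(e,e')$ in $\delta h=e''$. It is symmetric in $e,e'$. It is odd in $k$, so $\ord\mathcal B_-\le2$ makes it antisymmetric in $e',e''$. A trilinear form with both properties vanishes. Hence $\A$ has metric order at most two. Together with (\ref{rho}), this gives
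\begin{equation}
\Lg=\Lg_1(t,N,E,G)+E\cdot Y(t,J)+Y_0(t,J).\label{split}
\end{equation}
For $\Lg_1$ one can take the value of $\Lg$ at the origin of the metric
\begin{equation}
h_{ij}=\delta_{ij}-\tfrac13R_{iljm}x^lx^m\label{special}
\end{equation}
with the given $G_{ij}$.

\subsection{The degeneracy conditions}

Let $\mathsf B(e,e')$ be the symbol of $\mathcal B_-$ at order two. Let $x(e)\in L_k$ be the symbol of $-\D_{(i}n_{0\,j)}$ at order two, extended by $x(L_k)=0$. We also write $w(e)=W\cdot g(e)$. We claim that $\mathcal C$ has order at most four, and that its symbol $\mathsf C$ at this order satisfies, together with $\mathsf B$,
\begin{align}
\Theta\cdot x(e)&=-w(e),\label{cA}\\
\mathsf B(e,e')&=\A(e',x(e))-\A(e,x(e')),\label{cB}\\
\mathsf C(e,e)&=\A(x(e),x(e)).\label{cC}
\end{align}

Eq.~(\ref{cA}) is the lapse constraint at order two. For $e\in L_k$, Eq.~(\ref{cB}) is the momentum constraint at order three. For $e$ and $e'$ of the type $q$, it is the vanishing of $\mathcal G_{qq}$ at order two.

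At $\dot Q=0$, the terms containing $\nu$ and $n^i$ have order at most four. At this order they contribute $\frac12\A(x,x)+\mathsf B(x,e)=-\frac12\A(x,x)$ to the reduced Lagrangian. Hence $\ord\mathcal V\le2$ gives the bound on $\mathcal C$ and (\ref{cC}) on $q$. For time independent $\xi$, the covariance of the metric equation and $\ord\mathcal B_-\le2$ show that $\mathcal C\pounds_\xi h$ has order at most three in $\xi$. This extends both statements to all $\delta h$.

The map $x\mapsto\big(\Theta\cdot x,\ \A(L_k,x)\big)$ is injective on $L_k$ near the reference point, because $c_1\neq0$ and $\bar\Theta\neq0$. So (\ref{cA}) and (\ref{cB}) determine $x$ continuously, and the three conditions extend from generic backgrounds to all nearby ones and all real $k\neq0$.

Eqs.~(\ref{cA})--(\ref{cC}) are the degeneracy conditions, and their form does not depend on $d$. They are restrictive because $x$ is only rational in $k$, while $w$, $\mathsf B$ and $\mathsf C$ are polynomials.

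\section{Degeneracy analysis: solving the conditions}\label{sec:solve}

\subsection{The algebraic solution}

For a symmetric matrix $M$ and a linear map $T$ of symmetric matrices, define
\begin{equation}
\A_M(e,e')=\varepsilon^{ilm}\varepsilon^{jnp}M_{ij}e_{ln}e'_{mp},\qquad
\mathsf B_T(e,e')=e\cdot Tg(e')-e'\cdot Tg(e).
\end{equation}
The form $\A_M$ is the Hessian of the determinant at $M$. It obeys $\A_M(kk,e)=-2M\cdot g(e)$, so that $\A_M(kk,L_k)=0$. Any $\A$ is uniquely a sum $\A_M+\Sigma$ with $\Sigma$ totally symmetric. The tensor $\Sigma$ is determined by the quartic $\Sigma(k)=\A(kk,kk)$. We need two further facts.
\begin{itemize}
\item[(P1)] A polynomial in $k$ that is linear in $e$ and vanishes on $L_k$ is a linear function of $g(e)$ with polynomial coefficients. This is the exactness of the complex of linear elasticity \cite{Eastwood}.
\item[(P2)] If $(Tg)k=0$ whenever $gk=0$, then $T$ is a multiple of the identity. Indeed, every $vv$ is then an eigenvector of $T$, and the eigenvalue is constant by continuity. In particular, $\mathsf B_T=0$ exactly when $T$ is a multiple of the identity.
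\end{itemize}

\begin{lemma}\label{lem:alg}
On a background close enough to the reference point, suppose that either (a) the spin one part of $\mathsf B$ under rotations equals that of some $\mathsf B_T$, or (b) $\A(kk,kk)$ is proportional to $\Theta(k,k)^2$. Then there are numbers $\mu$ and $m\neq0$ such that
\begin{equation}
\A=m\A_W+\mu\,\Theta\otimes\Theta,\qquad\mathsf B=\mu\,\mathsf B_{\Theta\otimes W},\qquad\mathsf C=\mu\,w^2.\label{sol}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} Subtracting the three terms proportional to $\mu$ preserves (\ref{cA})--(\ref{cC}), with the same $x$. It also preserves (a) and (b). Choose $\mu$ so that afterwards $\Sigma(k_*)=0$ for one fixed real $k_*\neq0$. In case (b) this gives $\Sigma=0$. Write
\begin{equation}
x(e)=\psi(e)\,kk+k\odot u(e),\qquad k\cdot u=0.
\end{equation}
At the reference point $\Sigma=0$ and $M=\bar m\,\mathbf 1$, with $\bar m=-c_1\neq0$. There $u=0$, because $e$ modulo $L_k$ has no component of helicity $\pm1$. Then $\bar\psi=c\tr g/k^2$ with a constant $c\neq0$, and $\mathsf B=\mathsf C=0$.

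It suffices to show that $\Sigma=\mathsf B=0$ nearby. In that case (\ref{cB}) gives $u=0$, (\ref{cA}) gives $\psi=-w/\Theta(k,k)$, and (\ref{cC}) gives $\mathsf C=0$. Eq.~(\ref{cB}) further says that $M\cdot g$ is proportional to $W\cdot g$ for each $k$. Thus $M$ is proportional to the definite matrix $W$ on every plane, and so $M=mW$.

\emph{Step 2: a limiting problem.} Suppose instead that $\epsilon=\|\Sigma\|+\|\mathsf B\|>0$ along a sequence of backgrounds tending to the reference point. We may assume that the same case, (a) or (b), holds throughout. On $|k|=1$, Eq.~(\ref{cB}) with one longitudinal argument gives $u=O(\epsilon)$. Eq.~(\ref{cA}) gives $\psi=-w/\Theta(k,k)+O(\epsilon)$. Eq.~(\ref{cC}) then implies
\begin{equation}
\Theta(k,k)^2\,\mathsf C-\Sigma(k)\,w^2=O(\epsilon^2).
\end{equation}
At the reference point the left side is an injective linear function of $(\mathsf C,\Sigma)$. Indeed, $k^2$ is irreducible and does not divide $\tr g$, so an element of the kernel has $\Sigma\propto k^4$, and $\Sigma(k_*)=0$. Therefore $\mathsf C$ and $\Sigma$ are $O(\epsilon^2)$.

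Along a subsequence, $\mathsf B/\epsilon\to\mathsf B_1\neq0$, $\mathsf C/\epsilon^2\to\mathsf C_2$ and $\Sigma/\epsilon^2\to\Sigma_2$. Define a vector $p(e)$, cubic in $k$, by $v\cdot p(e)=\mathsf B_1(k\odot v,e)$. The limit of (\ref{cB}) gives $p=\frac12\bar mk^2\lim(u/\epsilon)$. Thus $k\cdot p=0$ and $p(L_k)=0$. The limit of (\ref{cC}) is the polynomial identity
\begin{equation}
k^4\,\mathsf C_2+\frac2{\bar m}\,k^2\,p\cdot p=c^2\,\Sigma_2(k)\,(\tr g)^2.
\end{equation}
It shows that $k^2$ divides $\Sigma_2$. After dividing by $k^2$ we may restrict to complex null vectors, and obtain
\begin{equation}
p\cdot p=0\qquad\text{if}\quad k^2=0\ \text{ and }\ \tr g=0.\label{null}
\end{equation}
In case (b) this holds without the restriction on $\tr g$.

\emph{Step 3: the form of $p$.} By (P1), $p=\Lambda(g)k$, where the matrix $\Lambda$ is linear in $g$ with constant coefficients. The form $k\cdot\Lambda(g)k$ vanishes on transverse $g$, so it equals $k\cdot\Lambda_0gk$ for a constant matrix $\Lambda_0$. The matrix $\Lambda(g)-\Lambda_0g$ is antisymmetric and gives the same $p$. Hence $p=k\times\ell(g)$, with $\ell$ linear and independent of $k$.

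For null $k$ we have $p\cdot p=-(k\cdot\ell)^2$, and $g=k\odot v$ is transverse and traceless whenever $k\cdot v=0$. Define $r(k)$ by $r\cdot v=k\cdot\ell(k\odot v)$. By (\ref{null}), $r$ is parallel to $k$ on the null cone. So $k\times r$ is $k^2$ times a linear vector orthogonal to $k$, which must be $k\times r_1$ for a constant $r_1$. Thus $r=k^2r_1+(r_2\cdot k)k$. Moreover $r$ determines $\ell$, since a tensor antisymmetric in its first two indices and symmetric in its last two vanishes. We conclude that
\begin{equation}
p=k\times\left(\alpha\tr g+g\beta\right)\label{p}
\end{equation}
for two constant vectors $\alpha$ and $\beta$, which are determined by $p$.

\emph{Step 4: $\alpha=\beta$.} By (P1) and (P2), $p$ determines $\mathsf B_1$, and it does so equivariantly. Hence $\mathsf B_1$ has pure spin one.

We claim that $\mathsf B_1$ vanishes when both arguments are transverse. Its component between a traceless argument and a pure trace has helicity $\pm2$, and so vanishes. If $e$ and $e'$ are both transverse and traceless, approximate them along the sequence by matrices with $w=0$. For these $x=O(\epsilon)$, while $\A(e,L_k)$ and $\A(e',L_k)$ tend to zero. Then (\ref{cB}) gives $\mathsf B(e,e')=o(\epsilon)$, which proves the claim. It follows that
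\begin{equation}
k^2\,\mathsf B_1(e,e')=2\left[e\big(k,p(e')\big)-e'\big(k,p(e)\big)\right],\label{B1}
\end{equation}
so the bracket vanishes on the null cone.

For null $k$, choose $v$ with $k\cdot v=0$, $v\cdot v=1$ and $k\times v=ik$. Denoting contractions by subscripts, we have
\begin{equation}
g=\tfrac12\left(e_{vv}\,kk-2e_{kv}\,k\odot v+e_{kk}\,vv\right),\qquad
p=\tfrac i2\left\{\left[(\alpha_v+\beta_v)e_{kk}-\beta_ke_{kv}\right]k-\alpha_ke_{kk}\,v\right\}.
\end{equation}
The bracket in (\ref{B1}) equals $\frac i2(\alpha_k-\beta_k)(e_{kk}e'_{kv}-e_{kv}e'_{kk})$. Hence $\alpha=\beta$.

\emph{Step 5: the contradiction.} In case (a), $\mathsf B_1=\mathsf B_T$ with $T$ of spin one. The only such maps are commutators with an antisymmetric matrix. They give $p=g(k\times\alpha)=k\times(\alpha\tr g-g\alpha)$, so $\beta=-\alpha$. In case (b), $p\cdot p=-\alpha_k^2(\tr g)^2$ vanishes on the null cone, so $\alpha=0$. In both cases $\alpha=\beta=0$, which contradicts $\mathsf B_1\neq0$.
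\end{proof}

We apply the lemma twice. The term $\Lg_1$ in (\ref{split}) contributes $\mathsf B_T$ to $\mathsf B$, with $T=\Lg_{1,EG}$. The metric (\ref{special}) is invariant under rotations by $\pi$ about the principal axes of $G$, so there the contribution of $Y$ has no spin one part. Case (a) thus gives the first equation of (\ref{sol}) for all $(t,N,E,G)$ near the reference point. But $\A$ and $\Theta$ depend on these variables only. Case (b) then gives all of (\ref{sol}) for arbitrary $J$, with $\mu$ and $m$ analytic functions of $(t,N,E,G)$.

\subsection{Integrating the conditions}

Let $\zeta^a$ be the twelve components of $(E,G)$ in an orthonormal frame, and treat $t$ as a parameter. Define
\begin{equation}
X_a=\partial_a-\mu\rho_{,a}\partial_N,\qquad I_{ab}=X_a\Lg_{1,b}=\Lg_{1,ab}-\mu\rho_{,a}\rho_{,b}.
\end{equation}
The contribution of $Y$ to $\mathsf B$ is independent of $N$ and $E$. The contribution of $Y$ and $Y_0$ to $\mathsf C$ is independent of $N$. Hence (\ref{sol}) and (P2) imply
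\begin{equation}
I_{EE}=\A_M,\quad M=mW,\qquad I_{EG}=\gamma\,\mathbf 1+T_0(t,G),\qquad\partial_NI_{GG}=0,\label{I}
\end{equation}
for some scalar function $\gamma$. For the last equation we used that a quadratic form vanishing on all singular matrices is zero.

A direct computation gives $[X_a,X_b]=-\Omega_{ab}\partial_N$, where
\begin{equation}
\Omega_{ab}=\theta_a\rho_{,b}-\theta_b\rho_{,a},\qquad\theta_a=X_a\mu+\mu^2\rho_{,aN}.\label{Omega}
\end{equation}
Apply this commutator to $\Lg_{1,c}$. Let $a$ and $c$ be the directions $e$ and $e'$ of $E$, and let $b$ be the direction $f$ of $G$. We obtain
\begin{equation}
(X_e\gamma)\,f\cdot e'-\A_{X_fM}(e,e')=-\Omega(e,f)\,\Theta\cdot e'.\label{comm}
\end{equation}
For $e=e'=kk$ the second term drops out. The quadric $\Theta(k,k)$ is irreducible and $f$ is arbitrary, so $X_e\gamma=\kappa\,\Theta\cdot e$ and $\Omega(e,f)=-\kappa\,e\cdot f$ for some $\kappa$. By (\ref{Omega}), $\Omega$ has rank at most two, so $\kappa=0$. Then (\ref{comm}) gives $X_fM=0$. Since $\Theta$ and $W$ are both nonzero, $\Omega(e,f)=0$ forces $\theta_a\propto\rho_{,a}$. Thus all of $\Omega$ vanishes.

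The $X_a$ therefore commute. They have a first integral $s(t,N,\zeta)$, which we normalize by $s=N$ at $\zeta=\bar\zeta$. This makes $s$ rotationally invariant. In the coordinates $(s,\zeta)$ we have $X_a=\partial/\partial\zeta^a$. Since $I_{ab}$ is symmetric, there is an invariant function $\Phi(t,s,\zeta)$ with
\begin{equation}
\Phi_{,a}=\Lg_{1,a},\qquad\Phi_{,ab}=I_{ab},\qquad\Phi_{,sa}=N_{,s}\,\rho_{,a}.\label{Phi}
\end{equation}
Here the $\zeta$ derivatives of $\Phi$ are taken at fixed $s$, and those of $\Lg_1$ and $\rho$ at fixed $N$.

At fixed $s$, $M$ does not depend on $G$. Let $M'$ be its derivative with respect to $E$. The symmetry of $\Phi_{,EEE}$ gives
\begin{equation}
\A_{M'(kk)}(e,k\odot v)=\A_{M'(e)}(kk,k\odot v)=0
\end{equation}
for all $e$ and $v$. Taking $v=k$ shows that $M'(kk)=k\odot v'$ for some $v'$. A general $v$ then gives $(k\times v')\odot(k\times v)=0$, so $M'(kk)\propto kk$. As in (P2), $M'$ is a multiple of the identity. The multiple is independent of $E$, by the symmetry of second derivatives. With rotational invariance, $M=a_2\mathbf 1+a_3E$, where $a_2$ and $a_3$ depend on $(t,s)$.

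Eq.~(\ref{I}) also says that $\Phi_{,sGG}=0$ and that $\Phi_{,sEG}$ is a multiple of the identity. Hence $\Phi$ has the form (\ref{LH}), up to terms that are independent of $s$ and at most linear in $E$. We move those terms from $\Lg_1$ to $Y$ and $Y_0$.

The last equation of (\ref{Phi}) gives $N_{,s}W=b_{3,s}E-2b_{2,s}\mathbf 1$. Comparing with $M=mW$, we find
\begin{equation}
(a_2,a_3)=\frac m{N_{,s}}\,\left(-2b_{2,s},\,b_{3,s}\right).
\end{equation}
The nonzero factor $m/N_{,s}$ is thus a function of $(t,s)$. Replace $s$ by a positive function $\hat s(t,s)$ with $\hat s\,\hat s_{,s}=N_{,s}/m$. Then (\ref{Hrel}) holds, and $\Phi=\Lg_{\rm H}$.

Finally, set $\sigma=\partial_s\Lg_{\rm H}$ and $F=\Lg_1-\Lg_{\rm H}+\sigma s$. From (\ref{Phi}),
\begin{equation}
\dd F=\rho\,\dd N+s\,\dd\sigma,\qquad
\dd\sigma\big|_N=\left(N_{,s}+\frac{\mu\,\Lg_{{\rm H},ss}}{N_{,s}}\right)\rho_{,a}\,\dd\zeta^a.
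\end{equation}
The function $a_0(t,s)$ is still free, and we choose it so that the bracket is nonzero. Then $N$ and $\sigma$ are independent functions, $F=F(t,N,\sigma)$, and $s=F_{,\sigma}$. Differentiating the two stationarity conditions at fixed $N$ gives
\begin{equation}
\left(1-\Lg_{{\rm H},ss}F_{,\sigma\sigma}\right)\dd\sigma=N_{,s}\,\rho_{,a}\,\dd\zeta^a\neq0.
\end{equation}
The stationary point is therefore nondegenerate, and $\Lg_1=\Lg_F$.

\subsection{The remaining terms}

It remains to treat $E\cdot Y+Y_0$. The Lagrangian $\Lg_F$ already accounts for all of $\mathsf B$ in (\ref{sol}). Hence the contribution $\mathcal B_-^Y$ of $Y$ to $\mathcal B_-$ has order at most one. The covariance of $Y$ gives the identity
\begin{equation}
\int\pounds_\xi h\cdot\mathcal B_-^Y\,\delta h=-2\,\delta\!\int\sqrt h\,h_{il}\,\xi^l\,\D_jY^{ij}.\label{Cartan}
\end{equation}
The vector $\D_jY^{ij}$ thus has metric order at most two, and so it vanishes. By (\ref{Cartan}), the leading symbol of $\mathcal B_-^Y$ then vanishes on $L_k$. Its degree is at most one, so (P1) gives $\mathcal B_-^Y=0$.

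It follows that the remaining terms do not contribute to the constraints. Their contribution to the metric equation is the conserved tensor
\begin{equation}
\mathcal E^{ij}(t,J)=\frac1{\sqrt h}\frac{\delta}{\delta h_{ij}}\int\sqrt h\,Y_0-\frac12\frac{\partial Y^{ij}}{\partial t},
\end{equation}
where the time derivative acts on the explicit $t$.

Compare $\Lg$ and $\Lg_F$ on backgrounds with the same data on a slice. They have the same constraints, and the same $\mathcal N$, $\mathcal K$ and $\mathcal G$. By the sufficiency part of the theorem and (\ref{degree}), $\Lg_F$ satisfies (i). The last statement of Lemma~\ref{lem:order} then shows that its operator $\mathcal V_F$ has order at most two.

The further time derivatives of the two backgrounds may differ. They enter $\mathcal V_F$ only through $\dot{\mathcal R}_F$, which has order at most two by (\ref{response}). Up to terms of order two, $\mathcal V_F-\mathcal V$ is therefore the linearization of $\mathcal E$. Thus $\mathcal E$ depends only on $t$ and $G$.

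Conservation and (P2) make $\partial\mathcal E/\partial G$ a multiple of the identity. Hence $\mathcal E^{ij}=\lambda_1(t)G^{ij}+\lambda_0(t)h^{ij}$, as in Lovelock's theorem \cite{Lovelock}. This is absorbed by adding functions of $t$ to $b_2$ and $a_0$, which preserves (\ref{Hrel}). The proof of the theorem is complete. \hfill$\square$

\section{Conclusion}\label{sec:con}

We have determined the regular and stable SCG theories of the form (\ref{S}) that have no extra mode in any foliation in the presence of scalar matter. The result (\ref{LF}) holds for every number of derivatives, for non-polynomial Lagrangians, and with parity violation allowed. The cancellation of the acceleration terms observed in \cite{HuGao} at $d=3$ is the first instance of a general fact: up to total derivatives, no derivative of the lapse or of the curvature survives. The more general theories anticipated there do exist. They are nonlinear in the curvature and first appear at $d=4$.

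The action (\ref{cov}) explains their structure. They are Horndeski theories for a disformal metric whose disformal factor is an auxiliary field. In vacuum, eliminating $N$ and $\sigma$, when this is possible, only changes $a_0$. With matter, it produces a coupling that is nonlinear in the matter energy density.

Matter is essential for the necessity part. In vacuum, local invertible redefinitions such as $N^i\to N^i+c\,\D^iN$ or $N\to N+c\,R$ preserve both the class (\ref{S}) and the number of initial data, but they generally lead out of (\ref{LF}).

The classification is local, and it assumes a timelike scalar gradient. It does not cover non-regular branches, kinetic coefficients that vanish or diverge at short wavelengths, derivatives of $K_{ij}$ that cannot be removed by integrations by parts, or a dynamical lapse. We have also not examined whether the new theories couple consistently to fermions.

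\end{document}
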